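\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Graded simple algebras with a finite-dimensional homogeneous component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an algebraically closed field of any characteristic and $G$ a group.
A finite-dimensional $G$-graded simple algebra is a matrix algebra over a
twisted group algebra. We find the groups for which this remains true when only
the identity component $R_e$ is finite-dimensional, with no unit and no chain
condition assumed. It is true for all graded simple $R$ with $\dim R_e<\infty$
if and only if $G$ is supramenable, and for all graded simple $R$ with
$0<\dim R_e<\infty$ if and only if $G$ has no free subsemigroup of rank two.
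For the latter groups, and only for them, one non-zero finite-dimensional
component of any degree forces $R$ to be an algebra of finite rank operators
over a twisted group algebra.
\end{abstract}

\section{Introduction}\label{s1}

The structure theory of graded associative algebras starts from the graded
simple ones. In finite dimension, the case $G=\mathbb Z_2$ was settled by Wall
\cite{W}, and abelian grading groups were treated in \cite{BSZ1}. For an
arbitrary group $G$, Bahturin, Sehgal and Zaicev \cite[Theorem 3]{BSZ} proved
that a finite-dimensional graded simple algebra over an algebraically closed
field $F$ has the form $M_k(F^\sigma[H])$, where $H$ is a finite subgroup of
$G$. They assumed that ${\rm char}\,F$ does not divide the order of any finite
subgroup of $G$.

The assumption on the characteristic is known to be unnecessary. By the graded
Wedderburn--Artin theorem (\cite{NVO}, \cite[Theorem 2.6]{EK}), a graded simple
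algebra with the descending chain condition on graded left ideals is a matrix
algebra over a graded division algebra. More generally, Bahturin, Bre\v sar and
Kochetov \cite[Theorem 3.3]{BBK} described all graded simple algebras that have
a minimal graded left ideal. There are also versions for gradings by certain
semigroups \cite{GJJ} and by groupoids \cite{CMS}. In all these results the
hypotheses supply a minimal one-sided ideal.

Infinite-dimensional graded algebras often satisfy a finiteness condition of
another kind: some or all of their homogeneous components are
finite-dimensional. This need not supply a unit, an idempotent or a minimal
one-sided ideal. For example, the maps $t\mapsto at+b$ with $a,b>0$ form a
well-known simple semigroup without idempotents (see \cite{CP}) inside the
affine group of the real line. Its semigroup algebra is graded simple, all
components have dimension at most one, and the identity component is zero.

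In this paper we show that such behaviour is governed by the grading group. Our
main result, Theorem \ref{T4}, states that the description $M_k(F^\sigma[H])$,
with $H$ possibly infinite, holds for all graded simple algebras with
$\dim R_e<\infty$ precisely when $G$ is supramenable. It holds for all those
with $0<\dim R_e<\infty$ precisely when $G$ has no free subsemigroup of rank
two. The first class contains all abelian and nilpotent groups and all groups
of subexponential growth. The second also contains all torsion groups.

Section \ref{s2} contains the definitions. In Section \ref{s3} we show that a
degenerate graded simple algebra produces a paradoxical subset of $G$, and a
free subsemigroup if it has a non-zero finite-dimensional component. In Section
\ref{s4} we describe the nondegenerate algebras with such a component. In
Section \ref{s5} we go in the opposite direction and build degenerate graded
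simple algebras from paradoxical subsets and free subsemigroups. The main
theorem and its corollaries are in Section \ref{s6}.

Some of the tools are borrowed. Comparing the degrees of the initial segments
of a product goes back to Cohen and Rowen \cite{CR}, who worked with finite
supports. Choosing an operator of least rank is a standard device in the theory
of linear semigroups \cite{O}. The passage between paradoxical sets and trees
follows Kellerhals, Monod and R\o rdam \cite[Section 3]{KMR}.

\section{Preliminaries}\label{s2}

All algebras are associative algebras over a field $F$, possibly without unit.
The field is arbitrary unless stated otherwise. We fix a group $G$ with identity
$e$. A graded algebra $R=\bigoplus_{g\in G}R_g$ is {\it graded simple} if
$R^2\ne0$ and its only graded ideals are $0$ and $R$. A {\it graded division
algebra} is a non-zero unital graded algebra whose non-zero homogeneous elements
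are invertible.

\begin{Lemma}\label{L1}
Let $R$ be graded simple and let $x\ne0$ be homogeneous. Then the left and right
annihilators of $R$ are zero, and
$$
R=R^2=RxR=RxRxR=RxRxRxR.
$$
\end{Lemma}

{\em Proof.} The graded ideal $R^2$ is non-zero, so $R^2=R$. The two
annihilators are proper graded ideals, so they vanish. Hence the graded ideal
$RxR$ is non-zero and equals $R$. The last two equalities follow by taking the
square and the cube. \epf

\subsection{Matrix algebras over twisted group algebras}\label{ss1}

Let $B$ be a graded algebra and $(g_1,\ldots,g_k)\in G^k$. We grade
$M_k(B)=M_k(F)\otimes B$ by
\begin{equation}\label{e1}
\deg(E_{ij}\otimes b)=g_i^{-1}hg_j\qquad(b\in B_h).
\end{equation}
If $B$ is graded simple, then so is $M_k(B)$. Indeed, a non-zero graded ideal
contains a matrix with a non-zero homogeneous entry $b$, and therefore contains
$E_{ij}\otimes BbB=E_{ij}\otimes B$ for all $i,j$.

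Let $H$ be a subgroup of $G$, finite or infinite, and let
$\sigma:H\times H\to F^*$ be a 2-cocycle. The twisted group algebra
$F^\sigma[H]$ has a basis $\{r_h\mid h\in H\}$ with $r_gr_h=\sigma(g,h)r_{gh}$
and $\deg r_h=h$. We call $M_k(F^\sigma[H])$ with the grading (\ref{e1}) a
{\it standard matrix algebra}. It is unital and graded simple, and all its
components have dimension at most $k^2$.

\subsection{Algebras of finite rank operators}\label{ss2}

Let $D$ be a graded division algebra. Graded $D$-modules have homogeneous bases,
and their ranks behave like dimensions of vector spaces \cite[Chapter 2]{EK}.
Let $V$ be a non-zero graded right $D$-module and $W$ a graded left $D$-module.
Suppose we are given a nondegenerate $D$-bilinear form $W\times V\to D$ with
$(W_g,V_h)\subseteq D_{gh}$. Then $V\otimes_DW$ is a graded algebra with
$$
(v\otimes w)(v'\otimes w')=v(w,v')\otimes w',\qquad
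\deg(v\otimes w)=\deg v\,\deg w .
$$
It acts on $V$ by operators of finite rank and is graded simple
\cite[Theorem 3.3]{BBK}. If $D=F^\sigma[H]$, we call it a {\it standard finitary
algebra}. There are homogeneous $v,w$ with $(w,v)=1$, and then $v\otimes w$ is a
non-zero idempotent of degree $e$.

\subsection{Free pairs and paradoxical subsets}\label{ss3}

Two elements $\xi,\eta\in G$ form a {\it free pair} if distinct words in
$\xi,\eta$ (without inverses) have distinct values in $G$. Thus $G$ has a free
pair if and only if it has a free subsemigroup of rank two.

It suffices to check the condition for words of equal length. To see this, let
$y\ne z$ be words with the same value, and cancel their longest common prefix.
If both are still non-empty, then $yz$ and $zy$ are distinct words of the same
length and value. If, say, $z$ is empty and $y$ begins with $\xi$, the same is
true of $y\eta$ and $\eta y$.

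A free pair is {\it proper} if for each $h\in G$ there are only finitely many
pairs of words $(y,z)$ with no common non-empty prefix and with $y^{-1}z=h$.

A non-empty subset $P\subseteq G$ is {\it paradoxical} if there are a finite set
$K\subseteq G$ and injective maps $f_0,f_1:P\to P$ with disjoint images such
that $f_i(p)\in pK$ for all $p\in P$. The group $G$ is {\it supramenable} if it
has no paradoxical subset. By Tarski's theorem this agrees with the definition
of Rosenblatt \cite{Ro}; see \cite{KMR}.

If $P$ is paradoxical and $p\in P$, then $pK^n$ has at least $2^n$ elements. So
$G$ is supramenable whenever all its finitely generated subgroups have
subexponential growth. A supramenable group has no free pair, because the monoid
generated by a free pair is paradoxical.

Throughout, $T$ denotes the set of all words in the letters $0,1$, including the
empty word $\emptyset$.

\section{Nondegeneracy of graded simple algebras}\label{s3}

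We call $x\in R_g$ {\it degenerate} if $xR_{g^{-1}}x=0$. Let $N$ be the set of
all degenerate homogeneous elements of $R$, including $0$. The algebra $R$ is
{\it nondegenerate} if $N=\{0\}$, and {\it degenerate} otherwise. A non-zero
nondegenerate algebra clearly has $R_e\ne0$.

\begin{Lemma}\label{L2}
Let $R$ be a degenerate graded simple algebra. Then $N$ spans $R$ and is stable
under left and right multiplication by homogeneous elements. Moreover, $R_e$ is
nil, and $R$ is not finitely generated as a left ideal. In particular, $R$ is
neither unital nor a finitely generated algebra.
\end{Lemma}

{\em Proof.} For $x\in N\cap R_g$ and $s\in R_h$ we have
$$
(sx)R_{g^{-1}h^{-1}}(sx)\subseteq s\,xR_{g^{-1}}x=0,\qquad
(xs)R_{h^{-1}g^{-1}}(xs)\subseteq xR_{g^{-1}}x\,s=0 .
$$
So $sx,xs\in N$. The span of $N$ is therefore a non-zero graded ideal and equals
$R$.

Any $y\in R_e$ can now be written as $y_1+\cdots+y_n$ with $y_i\in R_e$ and
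$y_iR_ey_i=0$. In each term of the expansion of $y^{2n+1}$, some $y_i$ occupies
two of the $n+1$ odd places. Hence $y^{2n+1}=0$.

Suppose that $R$ is finitely generated as a left ideal. By Zorn's lemma it has a
maximal graded left ideal. The quotient $M$ has no graded submodules other than
$0$ and $M$, and $RM=M$ because $R^2=R$. Thus the graded submodule
$\{m\in M\mid Rm=0\}$ is zero. For a non-zero homogeneous $m\in M$ we obtain
$Rm=M$, so $m=rm$ for some $r\in R_e$. This is impossible, since $r$ is
nilpotent. \epf

Consider a non-zero product $r_0xr_1x\cdots xr_n$, where $x$ and all $r_i$ are
homogeneous elements of $R$. The {\it position} of the $i$th displayed
occurrence of $x$ is the degree of the initial segment
$r_0xr_1\cdots xr_{i-1}$ that precedes it. In the product consisting of $x$
alone, the position is $e$.

\begin{Lemma}\label{L3}
If $x$ is degenerate, then the occurrences of $x$ in such a product have
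pairwise distinct positions.
\end{Lemma}

{\em Proof.} Suppose the $i$th and $j$th occurrences have the same position,
where $i<j$. Put $y=r_ix\cdots xr_{j-1}$. Then $\deg(xy)=e$, so $xyx=0$ and the
whole product vanishes. \epf

The next lemma is where a finite-dimensional component is used.

\begin{Lemma}\label{L4}
Let $R$ be a degenerate graded simple algebra with $0<\dim R_g<\infty$. Then
there are a non-zero subspace $U\subseteq R_g$ consisting of degenerate elements
and homogeneous $u,v,w\in R$ such that
$$
0\ne uyvzw\in U\quad\mbox{for all non-zero }y,z\in U .
$$
\end{Lemma}

{\em Proof.} Let $\Sigma$ be the set of linear maps $R_g\to R_g$ of the form
$z\mapsto szs'$, where $s\in N\cap R_h$ and $s'\in R_{g^{-1}h^{-1}g}$ for some
$h\in G$. By Lemma \ref{L2}, $\Sigma$ is closed under composition. It contains a
non-zero map, because $N$ spans $R$ and $z\in RzR$ for every $z\in R_g$.

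Choose a non-zero $\pi\in\Sigma$ of least rank, say $\pi(z)=szs'$, and put
$U=\pi(R_g)$. Then $U\subseteq N$ by Lemma \ref{L2}. For $\rho\in\Sigma$, the
map $\rho\pi\in\Sigma$ has rank $\dim\rho(U)$. By the choice of $\pi$,
\begin{equation}\label{e2}
\mbox{every }\rho\in\Sigma\mbox{ is either zero or injective on }U .
\end{equation}

Fix $0\ne x\in U$. By Lemma \ref{L1}, $R_g$ is spanned by products $u'xvxw'$ of
degree $g$ with homogeneous factors. One of them lies outside the kernel of
$\pi$. For this product put $u=su'\in N$ and $w=w's'$, and define
$$
\mu(y,z)=uyvzw=\pi(u'yvzw')\qquad(y,z\in R_g).
$$
Then $\mu$ takes values in $U$ and $\mu(x,x)\ne0$. For fixed $y,z\in R_g$ both
$\mu(\cdot,z)$ and $\mu(y,\cdot)$ belong to $\Sigma$, since $u$ and $uyv$ are in
$N$.

By (\ref{e2}), $\mu(\cdot,x)$ is injective on $U$. So $\mu(y,x)\ne0$ for every
non-zero $y\in U$. By (\ref{e2}) again, $\mu(y,\cdot)$ is injective on $U$ for
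every such $y$. \epf

\begin{Theorem}\label{T1}
Let $R$ be a degenerate $G$-graded simple algebra.
\begin{enumerate}
\item[\rm(i)] The group $G$ is not supramenable.
\item[\rm(ii)] If $0<\dim R_g<\infty$ for some $g\in G$, then there are
homogeneous $a,b\in R$ which freely generate a free subalgebra and whose degrees
form a free pair.
\end{enumerate}
\end{Theorem}

{\em Proof.} (i) Let $x\ne0$ be degenerate. By Lemma \ref{L1},
\begin{equation}\label{e3}
x=\sum_{i=1}^n a_i\,x\,b_i\,x\,c_i\,x\,d_i,
\end{equation}
where all factors are homogeneous and each summand is non-zero of the same
degree as $x$. Let $L\subseteq G$ be the finite set of degrees of the elements
$a_i$, $a_ixb_i$ and $a_ixb_ixc_i$.

We construct non-zero products $m_0,m_1,\ldots$ with marked occurrences of $x$.
In $m_k$ there will be one {\it open} occurrence for each word $t\in T$ of
length $k$, and one {\it closed} occurrence for each shorter word. We start with
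$m_0=x$, whose occurrence is open and belongs to $\emptyset$.

Given $m_k$, substitute (\ref{e3}) for every open occurrence and expand. Some
term of the result is non-zero; call it $m_{k+1}$. In this term the open
occurrence of $t$ has been replaced by a block $a_ixb_ixc_ixd_i$. We declare the
three letters $x$ of this block to be the closed occurrence of $t$ and the open
occurrences of $t0$ and $t1$. Each block has the same degree as $x$, so closed
occurrences keep their positions at all later steps.

Let $\psi(t)$ and $\varphi(t)$ be the positions of the open and the closed
occurrence of $t$. Then $\varphi(t)$, $\psi(t0)$ and $\psi(t1)$ lie in
$\psi(t)L$. It follows that
$$
\varphi(t0),\ \varphi(t1)\in\varphi(t)L^{-1}L^2 .
$$
Any two closed occurrences appear together in some $m_k$, so
$\varphi:T\to G$ is injective by Lemma \ref{L3}. The maps
$f_0(\varphi(t))=\varphi(t0)$ and $f_1(\varphi(t))=\varphi(t1)$ now show that
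$\varphi(T)$ is paradoxical.

(ii) Take $U,u,v,w$ as in Lemma \ref{L4} and fix $0\ne x\in U$. Put
$$
a=u,\qquad b=uxv,\qquad \xi=\deg a,\qquad \eta=\deg b .
$$
Define $x_0=x$ and $x_{n+1}=ux_nvx_nw$. All $x_n$ are non-zero elements of $U$.
Written out, $x_n$ contains $2^n$ occurrences of $x$. Since $\deg u=\xi$ and
$\deg(ux_nv)=\eta$, induction shows that their positions are the values of the
$2^n$ words of length $n$ in $\xi,\eta$. These values are distinct by Lemma
\ref{L3}. Hence $\xi,\eta$ is a free pair, by Subsection \ref{ss3}.

The maps $z\mapsto az(vxw)$ and $z\mapsto bzw$ send non-zero elements of $U$ to
non-zero elements of $U$. Composing them and applying the result to $x$, we
obtain a non-zero product that begins with any prescribed word in $a,b$. Thus
all words in $a,b$ are non-zero. They have distinct degrees, so they are
linearly independent. \epf

\section{Idempotents and graded division algebras}\label{s4}

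In a nondegenerate algebra, a finite-dimensional component provides an
idempotent. Once it is found, the argument follows the classical pattern, as in
\cite[Section 3]{BBK}.

\begin{Lemma}\label{L5}
Let $R$ be a nondegenerate graded algebra with $0<\dim R_g<\infty$. Then there
is a non-zero idempotent $\varepsilon\in R_e$ such that
$D=\varepsilon R\varepsilon$ is a graded division algebra and $\dim D_e<\infty$.
If $F$ is algebraically closed, then $D\cong F^\sigma[H]$ for some subgroup $H$
and 2-cocycle $\sigma$.
\end{Lemma}

{\em Proof.} For $0\ne x\in R_g$, the space $Q(x)=xR_{g^{-1}}x$ is a non-zero
subspace of $R_g$. Choose $x$ so that $Q=Q(x)$ has least dimension. If
$0\ne y\in Q$, then $Q(y)\subseteq Q$, and so
\begin{equation}\label{e4}
Q(y)=Q\quad\mbox{for all non-zero }y\in Q .
\end{equation}
Fix such an element $y$. By (\ref{e4}), $y=ysy$ for some $s\in R_{g^{-1}}$. Thus
$\varepsilon=ys$ is a non-zero idempotent in $R_e$.

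Let $z\in D_e=\varepsilon R_e\varepsilon$. Then $zy=y(sz)y\in Q$ and $(zy)s=z$.
So the map $z\mapsto zy$ embeds $D_e$ in $Q$, and $\dim D_e<\infty$. If
$z\ne0$, then (\ref{e4}) gives $y\in Q(zy)\subseteq zR_g$. Hence
$\varepsilon=ys=zr$ for some $r\in R_e$, and $z(\varepsilon r\varepsilon)=
\varepsilon$. Therefore $D_e$ is a division algebra.

Now let $0\ne d\in D_h$. There is $r\in R_{h^{-1}}$ with $drd\ne0$. Then
$d(\varepsilon r\varepsilon)$ is a non-zero element of $D_e$. Thus every
non-zero homogeneous element of $D$ has a homogeneous right inverse, and $D$ is
a graded division algebra. Its support $H$ is a subgroup, and $D_h=D_ed$ for
$0\ne d\in D_h$.

If $F$ is algebraically closed, then $D_e=F\varepsilon$. So all $D_h$ with
$h\in H$ are one-dimensional, and choosing a basis vector in each of them
identifies $D$ with some $F^\sigma[H]$. \epf

\begin{Theorem}\label{T2}
Let $F$ be algebraically closed, and let $R$ be a nondegenerate graded simple
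algebra with $0<\dim R_g<\infty$ for some $g\in G$. Then $R$ is isomorphic to a
standard finitary algebra. If in addition $\dim R_e<\infty$, or $R$ is finitely
generated as a left ideal, then $R$ is isomorphic to a standard matrix algebra.
\end{Theorem}

{\em Proof.} Take $\varepsilon$ and $D$ from Lemma \ref{L5}. Put
$V=R\varepsilon$, $W=\varepsilon R$ and $(w,v)=wv\in D$. If $v\in V$ and $Wv=0$,
then $Rv=R\varepsilon Rv=0$, so $v=0$ by Lemma \ref{L1}. The same argument
applies on the other side, so the form is nondegenerate.

The map $V\otimes_DW\to R$ given by $v\otimes w\mapsto vw$ is a homomorphism of
graded algebras. It is onto because $R=R\varepsilon R$. Choose a homogeneous
$D$-basis $\{w_i\}$ of $W$. If $\sum v_iw_i=0$ with $v_i\in V$, then
$\sum(wv_i)w_i=0$ for all $w\in W$. Hence $Wv_i=0$ and $v_i=0$ for every $i$. So
the map is an isomorphism, and
\begin{equation}\label{e5}
R=\bigoplus_i Vw_i
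\end{equation}
is a direct sum of left ideals.

For each $i$ there is a homogeneous $v\in V$ with $w_iv\ne0$. Multiplying $v$ on
the right by the inverse of $w_iv$, we may assume that $w_iv=\varepsilon$. Then
$0\ne vw_i\in R_e$. Thus every summand of (\ref{e5}) has non-zero intersection
with $R_e$. Under either of the additional hypotheses, the number $k$ of
summands is therefore finite.

In this case the form embeds $V$ in the dual module of $W$, which has rank $k$.
It also embeds $W$ in the dual module of $V$. So $V$ has rank $k$ and is the
whole dual of $W$. Put $g_i=\deg w_i$, and let $v_1,\ldots,v_k$ be the dual
basis, so that $w_iv_j=\delta_{ij}\varepsilon$ and $\deg v_j=g_j^{-1}$. The map
$$
M_k(D)\to R,\qquad E_{ij}\otimes d\mapsto v_idw_j,
$$
is an isomorphism of algebras. For $d\in D_h$ the element $v_idw_j$ has degree
$g_i^{-1}hg_j$, in agreement with (\ref{e1}). \epf

\section{Construction of degenerate graded simple algebras}\label{s5}

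We now show that both conclusions of Theorem \ref{T1} on the group are best
possible. The first lemma rests on the classical fact that an idempotent minimal
ideal of a ring is a simple ring.

\begin{Lemma}\label{L6}
Let $B$ be a graded algebra containing elements $x\ne0$, $u$, $v$, $w$, not
necessarily homogeneous, with $x=uxvxw$. Then $B$ has graded ideals
$J\subset I$ such that $x\in I\setminus J$ and $I/J$ is a graded simple algebra.
\end{Lemma}

{\em Proof.} Let $I$ be the smallest graded ideal of $B$ containing $x$. The
graded ideal $I^2$ contains $(uxv)(xw)=x$, so $I^2=I$. By Zorn's lemma there is
a graded ideal $J\subset I$ of $B$ that is maximal subject to $x\notin J$. Then
$(I/J)^2=I/J\ne0$.

Let $L$ be a graded ideal of the algebra $I$ that properly contains $J$, and let
$L'$ be the ideal of $B$ generated by $L$. By maximality of $J$ we have
$x\in L'$, so $L'=I$. Hence $I=I^3=IL'I\subseteq ILI\subseteq L$. \epf

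We realize the relation $x=uxvxw$ by infinite triangular matrices. To each
$t\in T$ attach a closed real interval $[t^-,t^+]$ as follows. The empty word
receives $[0,1]$. If $[t^-,t^+]$ is cut into five equal parts, then the second
part belongs to $t0$ and the fourth to $t1$. Let $X$ be the set of all the
endpoints $t^\pm$; they are pairwise distinct. For $s\in T$ and $p=t^\pm$, write
$sp=(st)^\pm$. The map $p\mapsto sp$ is an increasing bijection of $X$ onto
$X\cap[s^-,s^+]$.

Consider the $X\times X$ matrices
$$
x=\sum_{t\in T}E_{t^-,\,t^+},\qquad u=\sum_{t\in T}E_{t^-,\,(t0)^-},
$$
$$
v=\sum_{t\in T}E_{(t0)^+,\,(t1)^-},\qquad w=\sum_{t\in T}E_{(t1)^+,\,t^+}.
$$
Following the path $t^-,\,(t0)^-,\,(t0)^+,\,(t1)^-,\,(t1)^+,\,t^+$, we see that
$$
uxvxw=x .
$$

An injective map $\lambda:X\to G$ is {\it admissible} if
$\lambda(p)^{-1}\lambda(q)$ takes only finitely many values as $(p,q)$ runs over
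the non-zero entries of $x,u,v,w$. Given such a map, let $A_h$ be the space of
all $X\times X$ matrices $m$ over $F$ such that
$$
m_{pq}=0\quad\mbox{unless}\quad p<q\ \mbox{ and }\ \lambda(q)=\lambda(p)h .
$$
Each row of such a matrix has at most one non-zero entry, and
$A_gA_h\subseteq A_{gh}$. Thus $A=\bigoplus_{h\in G}A_h$ is a graded algebra. It
contains $x,u,v,w$, and $A_e=0$ because $\lambda$ is injective.

\begin{Theorem}\label{T3}
Let $F$ be any field and $G$ a group.
\begin{enumerate}
\item[\rm(i)] If $G$ is not supramenable, then there is a $G$-graded simple
algebra $R$ with $R_e=0$.
\item[\rm(ii)] If $G$ has a free pair, then there is a $G$-graded simple algebra
$R$ with $\dim R_e=1$ and $R_e^2=0$.
\item[\rm(iii)] If $G$ has a proper free pair, then there is a $G$-graded simple
algebra $R$ with $R_e=0$ and $\dim R_h<\infty$ for all $h\in G$.
\end{enumerate}
\end{Theorem}

{\em Proof.} (i) Let $P$ be paradoxical, with $f_0,f_1$ and $K$ as in Subsection
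\ref{ss3}. We may assume that $e\in K$. Denote the four composites $f_if_j$ by
$\theta_0,\theta_1,\theta_2,\theta_3$. They are injective, their images are
pairwise disjoint, and $\theta_i(p)\in pK^2$. Choose
$\psi(\emptyset)\in\theta_3(P)$, and put
$$
\psi(t0)=\theta_0(\psi(t)),\quad \psi(t1)=\theta_1(\psi(t)),\quad
\lambda(t^-)=\psi(t),\quad\lambda(t^+)=\theta_2(\psi(t)).
$$
If $\psi(t)=\psi(t')$, then $t$ and $t'$ are both empty or end in the same
letter, and this letter can be cancelled. So $\psi$ is injective. Its image
misses $\theta_2(P)$, so $\lambda$ is injective as well. The values of $\lambda$
at $t^\pm$, $(t0)^\pm$ and $(t1)^\pm$ lie in $\psi(t)K^4$, so $\lambda$ is
admissible. Lemma \ref{L6}, applied to $A$, gives the required algebra.

(ii) Let $\xi,\eta$ be a free pair. The elements $\alpha=\xi^2$,
$\beta=\xi\eta$ and $\gamma=\eta$ freely generate a free monoid, since none of
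these three words is a prefix of another. For $t\in T$, let $\bar t\in G$ be
obtained by the substitution $0\mapsto\alpha$, $1\mapsto\beta$. Put
$$
\lambda(t^-)=\bar t,\qquad\lambda(t^+)=\bar t\gamma .
$$
This map is injective and satisfies $\lambda(sp)=\bar s\lambda(p)$. It is
admissible, and $x,u,v,w$ are homogeneous of degrees $\gamma$, $\alpha$,
$\gamma^{-1}\alpha^{-1}\beta$, $\gamma^{-1}\beta^{-1}\gamma$, respectively. Let
$$
B=\{m\in A\mid m_{sp,sq}=m_{pq}\ \mbox{ for all }s\in T,\ p,q\in X\}.
$$
This is a graded subspace of $A$, because
$\lambda(sp)^{-1}\lambda(sq)=\lambda(p)^{-1}\lambda(q)$. It is a subalgebra,
because the points $r\in X$ with $sp<r<sq$ are exactly the points $sr'$ with
$p<r'<q$.

The algebra $B$ contains $x,u,v,w$. Indeed, suppose that $(sp,sq)$ is the entry
indexed by $t$ in one of these four matrices. Then $s$ is a prefix of $t$ (for
$v$, note that $s$ is a common prefix of $t0$ and $t1$). Writing $t=st'$, we see
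that $(p,q)$ is the entry indexed by $t'$ in the same matrix. The converse is
clear.

Call a pair $(p,q)$ {\it reduced} if $p<q$ and the words underlying $p$ and $q$
have no common non-empty prefix. A matrix in $B$ is determined by its entries at
the reduced pairs. Hence
\begin{equation}\label{e6}
\dim B_h\le\#\{\mbox{reduced }(p,q)\mid\lambda(q)=\lambda(p)h\}.
\end{equation}
By freeness, $\lambda(q)=\lambda(p)\gamma$ forces $p=t^-$ and $q=t^+$ for some
$t$. Such a pair is reduced only for $t=\emptyset$, so $B_\gamma=Fx$. In the
same way, $\lambda(q)=\lambda(p)\gamma^{-1}$ forces $p=t^+>t^-=q$, so
$B_{\gamma^{-1}}=0$.

Lemma \ref{L6}, applied to $B$, gives a graded simple algebra $S=I/J$ with
$$
S_e=S_{\gamma^{-1}}=0,\qquad\dim S_\gamma=1 .
$$
Let $R=M_2(S)$, graded as in (\ref{e1}) by the pair $(e,\gamma)$. Then $R$ is
graded simple, and $R_e=E_{21}\otimes S_\gamma$ is one-dimensional with zero
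square.

(iii) Carry out the construction in (ii) with a proper free pair. Let $(p,q)$ be
reduced. Then $\lambda(p)$ and $\lambda(q)$ have no common non-empty prefix as
words in $\alpha,\beta,\gamma$. As words in $\xi,\eta$, their longest common
prefix is therefore empty or equal to $\xi$. Removing it gives a pair of words
$(y,z)$ with no common non-empty prefix and with
$y^{-1}z=\lambda(p)^{-1}\lambda(q)$. At most two reduced pairs give the same
$(y,z)$. By properness and (\ref{e6}), every $B_h$ is finite-dimensional. So $S$
is the required algebra. \epf

\section{Description of graded simple algebras}\label{s6}

We can now prove the main result. All isomorphisms below are isomorphisms of
graded algebras.

\begin{Theorem}\label{T4}
Let $F$ be an algebraically closed field of any characteristic and $G$ a group.

{\rm(A)} The following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $G$ is supramenable;
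\item[\rm(2)] every $G$-graded simple algebra $R$ with $\dim R_e<\infty$ is
isomorphic to a standard matrix algebra $M_k(F^\sigma[H])$;
\item[\rm(3)] every $G$-graded simple algebra is nondegenerate;
\item[\rm(4)] every $G$-graded simple algebra has non-zero identity component.
\end{enumerate}

{\rm(B)} The following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $G$ has no free subsemigroup of rank two;
\item[\rm(2)] every $G$-graded simple algebra $R$ with $0<\dim R_e<\infty$ is
isomorphic to a standard matrix algebra $M_k(F^\sigma[H])$;
\item[\rm(3)] every $G$-graded simple algebra with a non-zero finite-dimensional
homogeneous component is isomorphic to a standard finitary algebra.
\end{enumerate}

{\rm(C)} Let $G$ be arbitrary, and let $R$ be a $G$-graded simple algebra with a
non-zero finite-dimensional homogeneous component. If $R$ is unital or finitely
generated, then it is isomorphic to a standard matrix algebra. If $R$ has no
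free subalgebra of rank two, then it is isomorphic to a standard finitary
algebra, and to a standard matrix algebra when $\dim R_e<\infty$.
\end{Theorem}

{\em Proof.} (A) Theorem \ref{T1}(i) gives (1)$\Rightarrow$(3). A non-zero
nondegenerate algebra has $R_e\ne0$, so Theorem \ref{T2} with $g=e$ gives
(3)$\Rightarrow$(2). A standard matrix algebra has non-zero identity component,
so (2)$\Rightarrow$(4). Finally, (4)$\Rightarrow$(1) is Theorem \ref{T3}(i).

(B) Assume (1). By Theorem \ref{T1}(ii), a graded simple algebra with a non-zero
finite-dimensional component is nondegenerate. So Theorem \ref{T2} gives (2) and
(3). If (1) fails, then the algebra of Theorem \ref{T3}(ii) has a
one-dimensional identity component with no non-zero idempotent. It is a
counterexample to both (2) and (3).

(C) The algebra $R$ is nondegenerate, by Lemma \ref{L2} in the first case and by
Theorem \ref{T1}(ii) in the second. A unital or finitely generated algebra is
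finitely generated as a left ideal. It remains to apply Theorem \ref{T2}. \epf

{\em Remark.} The theorem of \cite{BSZ} is the case $\dim R<\infty$ of part (C),
where $H$ is necessarily finite. The second statement of (C) applies to all
PI-algebras and all algebras of finite Gelfand--Kirillov dimension. Algebraic
closedness was used only at the end of Lemma \ref{L5}. Hence Theorem \ref{T4}
holds over every field if $F^\sigma[H]$ is replaced by a graded division algebra
$D$ with $\dim D_e<\infty$.

\begin{Corollary}\label{C1}
Let $F$ be algebraically closed. A $\mathbb Z$-graded algebra $R$ with
$\dim R_0<\infty$ is graded simple if and only if it is isomorphic to $M_k(F)$
or to $M_k(F[t,t^{-1}])$ with $\deg t>0$, graded as in {\rm(\ref{e1})}.
\end{Corollary}

{\em Proof.} The group $\mathbb Z$ is supramenable, and a twisted group algebra
of an infinite cyclic group is an algebra of Laurent polynomials. Apply Theorem
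\ref{T4}(A). \epf

Parts (A) and (B) concern different classes of groups, as the next corollary
shows.

\begin{Corollary}\label{C2}
Let $F$ be algebraically closed, and let $G$ be the free Burnside group of rank
two and odd exponent $n\ge665$. Then every $G$-graded simple algebra with
$0<\dim R_e<\infty$ is isomorphic to a standard matrix algebra. However, there
is a $G$-graded simple algebra with $R_e=0$, and in it $y^n=0$ for all
homogeneous $y$.
\end{Corollary}

{\em Proof.} A torsion group has no free pair, so Theorem \ref{T4}(B) applies.
By Adian's theorem \cite{A}, $G$ is not amenable, hence not supramenable. The
algebra of Theorem \ref{T3}(i) satisfies $y^n\in R_e=0$ for homogeneous $y$.
\epf

Finally, we consider algebras all of whose components are finite-dimensional.

\begin{Corollary}\label{C3}
Let $F$ be algebraically closed. Consider the following property of a group
$G$: every $G$-graded simple algebra with finite-dimensional homogeneous
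components is isomorphic to a standard matrix algebra.
\begin{enumerate}
\item[\rm(i)] The property holds if $G$ has no free pair, and fails if $G$ has a
proper free pair.
\item[\rm(ii)] A finitely generated solvable or linear group has the property if
and only if it is virtually nilpotent.
\end{enumerate}
\end{Corollary}

{\em Proof.} (i) The first assertion follows from Theorems \ref{T1}(ii) and
\ref{T2}, and the second from Theorem \ref{T3}(iii).

(ii) A finitely generated virtually nilpotent group has polynomial growth, so it
has no free pair. Suppose that $G$ is not virtually nilpotent. If $G$ is linear,
then by the Tits alternative \cite{Ti} it is virtually solvable or contains a
free group of rank two. A basis of such a free group is a proper free pair.

It remains to treat the case where $G$ has a solvable subgroup $G_0$ of finite
index. By the Milnor--Wolf theorem \cite{Mi,Wo}, $G_0$ has exponential growth.
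Cornulier and Tessera \cite{CT} proved that a finitely generated solvable group
of exponential growth contains a quasi-isometrically embedded free subsemigroup
of rank two. Thus there are a free pair and constants $c,c'>0$ with the
following property: if words $y,z$ have no common non-empty prefix, then the
length of $y^{-1}z$ in $G_0$ is at least $c(|y|+|z|)-c'$. Such a pair is proper,
and (i) applies. \epf

Unlike Theorem \ref{T4}(A) and (B), Corollary \ref{C3}(i) is not a criterion for
all groups. We do not know whether every group with a free pair admits a
degenerate graded simple algebra all of whose components are
finite-dimensional.

\end{document}
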